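# A short proof of the bordism classification of 2-torus manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lü proved that the equivariant bordism group of 3-dimensional 2-torus manifolds has dimension 13, listed a basis, and showed that every class contains a small cover. We prove these results by a leading-term argument that works in every dimension and gives an explicit basis of small covers over products of simplices. Only linear algebra and elementary differential topology are used. A direct proof of Stong's injectivity theorem is included.

## 1. Introduction

Let $n\ge2$ and $G=(\mathbb Z_2)^n$. A *2-torus manifold* is a closed smooth $n$-manifold with an effective smooth $G$-action. Here *effective* means that no nonzero element acts as the identity on a connected component. The unoriented equivariant bordism classes of these manifolds form a $\mathbb Z_2$-vector space $\mathfrak M_n$.

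Name the elements of $G$ by the integers $0,\dots,2^n-1$ using binary expansion, so that the standard basis is $1,2,4,\dots$. Order them as integers. Bases of $G$ are unordered sets. Call a basis $B$ **passive** if each single element of $B$ can be replaced by a smaller element of $G$ so that the result is again a basis.

**Theorem.**

**(a)** The small covers $M(P_B)$ constructed in §3, one for each passive basis $B$, form a basis of $\mathfrak M_n$.

**(b)** Every class in $\mathfrak M_n$ contains a small cover.

**(c)** We have
$$\dim\mathfrak M_n=\sum_{k=0}^n\frac{(-1)^{n-k}}{k!}\prod_{i=0}^{k-1}(2^n-2^i).$$

**(d)** In particular, $\dim\mathfrak M_3=13$. The manifolds $(\mathbb RP^3,T_i)$, $0\le i\le6$, and $(S^1\times\mathbb RP^2,\Phi_j)$, $j=0,1,2,3,4,6$, of [L] form a basis of $\mathfrak M_3$.

### Previous results

Part (d), and part (b) for $n=3$, are the main theorems of Lü [L]. His proof uses a case analysis of "essential generators", surfaces built from moment graphs, the lists of simple 3-polytopes with at most ten vertices, and the reduction of a $28\times28$ matrix.

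Lü and Tan [LT] proved (b) for all $n$ and showed that small covers over products of simplices generate $\mathfrak M_n$. They characterized the possible fixed-point data as the cycles of a differential, and used this to simplify the case $n=3$. Chen, Lü and Tan [CLT] identified these cycles with the top homology of the complex of independent subsets of $G$. They deduced (c) from the fact that this complex is homotopy equivalent to a wedge of spheres (see [BVV]), and gave another argument for generation by small covers.

The route through [LT] and [CLT] is the shortest earlier one I know. It rests on four results:

1. Stong's theorem [S] that the fixed-point data determine the bordism class.
2. The tom Dieck–Kosniowski–Stong existence and localization theorem.
3. The translation of that theorem, through coloured graphs, into the cycle condition.
4. The homotopy type of the complex of independent sets.

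### What is new

The proof below eliminates items 2–4 and proves item 1 directly. Its core is a pair of observations. The leading term of any nonzero fixed-point datum is a passive basis, and every passive basis is the leading term of an explicit product of simplices. Realization, generation and linear independence then follow together from triangularity.

Statements (b)–(d) are known. The contribution is the proof and, as far as I know, the explicit basis of manifolds in (a) for all $n$.

Several ideas are borrowed, although all are proved here. The dual description of tangent representations and the cycle condition come from [LT]. Passive bases are the bases of internal activity zero in matroid theory. The associated cycles follow Björner's homology basis for matroid complexes [Bj], and the count in §5 is Crapo's interval partition [C]. Connected sums of polytopes, and the use of an intermediate cube, come from [DJ, BR, BPR]. Section 6 uses the Conner–Floyd construction for involutions [CF].

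The only background needed is the existence of invariant metrics, equivariant collars and tubular neighbourhoods, and the homotopy invariance of equivariant vector bundles. In particular, fixed sets are submanifolds, and an element that fixes a point and its tangent space is the identity on that component.

## 2. Labels

Let $p$ be a fixed point of a 2-torus manifold $M$. The representation $T_pM$ is faithful. Diagonalizing it therefore identifies $G$ with the group of all $2^n$ diagonal sign matrices. So $p$ is isolated, and exactly $n$ elements of $G$ act on $T_pM$ as reflections in hyperplanes. These elements form a basis $B(p)$ of $G$, the **label** of $p$. It is dual to the basis of weights of $T_pM$, and it determines that representation.

In the $\mathbb Z_2$-vector space freely generated by the bases of $G$, put
$$\delta(M)=\sum_{p\in M^G}B(p).$$

**Proposition 1** (Stong). *The map $\delta$ is well defined and injective on $\mathfrak M_n$.*

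This is proved in §6, independently of §§3–5.

Call a sum of bases a **cycle** if each $(n-1)$-element subset of $G$ is contained in an even number of its terms. The cycles form a vector space $Z$.

**Lemma 2.** *For every 2-torus manifold $M$, the sum $\delta(M)$ is a cycle.*

*Proof.* Let $|I|=n-1$ and suppose $B(p)=I\cup\{b\}$. The component through $p$ of the set fixed by $I$ is a $G$-invariant circle. The involution $b$ reverses this circle, so it fixes exactly one other point $q$ on it, and $q\in M^G$. By continuity, the elements of $I$ act as reflections on $T_xM$ for every $x$ on the circle. Hence $I\subset B(q)$. These circles pair off the fixed points whose labels contain $I$. ∎

A **coloured polytope** is a simple convex $n$-polytope $P$ with an element of $G$ assigned to each facet, such that the $n$ colours at each vertex form a basis. That basis is the *label* of the vertex. Write $\delta(P)$ for the sum of the vertex labels.

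We recall the **small cover** $M(P)$ of [DJ]. Write $P=\{x: a_j(x)\ge0,\ 1\le j\le m\}$, with one affine function $a_j$ for each facet. Since $P$ is simple,
$$R=\{(x,y)\in\mathbb R^n\times\mathbb R^m: y_j^2=a_j(x)\text{ for all }j\}$$
is a closed smooth $n$-manifold. The group $(\mathbb Z_2)^m$ acts on it by changing the signs of the $y_j$. The colours define a surjection $\lambda:(\mathbb Z_2)^m\to G$ whose kernel acts freely, and $M(P)=R/\ker\lambda$.

The fixed points of $M(P)$ correspond to the vertices of $P$. At such a point the $n$ vanishing $y_j$ are local coordinates, and each is reflected by the colour of its facet. Thus
$$\delta(M(P))=\delta(P).$$
In particular $\delta(P)\in Z$.

## 3. Leading terms: proof of (a)

The **height** of a basis is the sum of its elements, added as integers. For a basis $B$ and $b\in B$, let
$$\mu_B(b)=\min\bigl(G\setminus\operatorname{span}(B\setminus\{b\})\bigr).$$
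This is the least element that can replace $b$ in $B$. So $B$ is passive exactly when $\mu_B(b)<b$ for all $b\in B$.

**Lemma 3.** *Every term of greatest height in a nonzero cycle is passive.*

*Proof.* Let $B$ be such a term and let $b\in B$. The cycle has another term $(B\setminus\{b\})\cup\{b'\}$. Its height is at most that of $B$, and $b'\ne b$. Hence $b'<b$. ∎

Now let $B$ be any passive basis. Let $c_1<\dots<c_k$ be the distinct values of $\mu_B$, and put $B_i=\mu_B^{-1}(c_i)$. Define
$$P_B=\Delta^{|B_1|}\times\dots\times\Delta^{|B_k|}.$$
The $i$-th factor contributes $|B_i|+1$ facets. Colour them with the elements of $B_i\cup\{c_i\}$, using each once.

**Lemma 4.** *The polytope $P_B$ is a coloured polytope, and*
$$\delta(P_B)=B+(\text{bases of smaller height}).$$

*Proof.* A vertex lies on all facets except one from each factor. Its colours are therefore obtained from $B$ by choosing a subset $S\subset\{1,\dots,k\}$ and, for each $i\in S$, replacing one element $b_i\in B_i$ by $c_i$.

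Expand elements of $G$ in the basis $B$. By definition, $c_j$ is the least element whose expansion involves $b_j$. So for $i,j\in S$, the coefficient of $b_j$ in $c_i$ is $1$ if $i=j$ and $0$ if $i<j$. This matrix of coefficients is unitriangular, so the replacement gives a basis.

Exactly one vertex has $S=\emptyset$, and its label is $B$. Every other label has smaller height, because $c_i<b_i$. ∎

*Proof of (a).* The cycles $\delta(P_B)$ are linearly independent: in a nonempty sum of distinct ones, an index $B$ of greatest height cannot cancel.

They also span $Z$. Given a nonzero cycle, subtract $\delta(P_B)$ for each term $B$ of greatest height, as Lemma 3 permits. By Lemma 4, what remains is a cycle all of whose terms have smaller height. Repeating this, we reach zero.

By Proposition 1 and Lemma 2, $\delta$ embeds $\mathfrak M_n$ in $Z$, and it sends the classes $[M(P_B)]$ to a basis of $Z$. Hence these classes form a basis of $\mathfrak M_n$. ∎

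This also proves the criterion $\delta(\mathfrak M_n)=Z$ of [LT].

## 4. One small cover in each class: proof of (b)

**Lemma 5.** *For any coloured polytopes $P$ and $P'$ there is a coloured polytope $Q$ with $\delta(Q)=\delta(P)+\delta(P')$.*

*Proof.* **Step 1: connected sum.** Suppose first that vertices $v\in P$ and $v'\in P'$ have the same label $\{b_1,\dots,b_n\}$. Choose affine coordinates in which $v=0$ and
$$P=\{x: x_i\ge0,\ \ell_j(x)\le1\text{ for all }i,j\},$$
where the $\ell_j$ are linear and the facet $x_i=0$ has colour $b_i$. Let $\Delta=\{y\ge0:\sum y_i=1\}$ and $f=\max_j\ell_j$. Since $P$ is bounded, $f>0$ on $\Delta$. The projective map $x\mapsto(x,1)/\sum x_i$ carries $P\setminus\{v\}$, face by face, onto
$$\{(y,s)\in\Delta\times\mathbb R: s\ge f(y)\}.$$

Obtain $f'$ from $(P',v')$ in the same way. Choose $C>\max_\Delta(f+f')$ and form the convex polytope
$$Q=\{(y,s)\in\Delta\times\mathbb R: f(y)\le s\le C-f'(y)\}.$$
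Give the wall $y_i=0$ the colour $b_i$. Give the facets of the floor and ceiling their colours from $P$ and $P'$. The floor and ceiling are disjoint. So $Q$ is simple, and its vertices correspond to those of $P$ and $P'$ other than $v$ and $v'$, with the same labels. The two omitted labels cancel, so $\delta(Q)=\delta(P)+\delta(P')$.

**Step 2: producing a common label.** Suppose $P$ has a vertex labelled $I\cup\{b\}$, where $|I|=n-1$, and let $I\cup\{b'\}$ be another basis. Colour an $n$-cube as follows. One pair of opposite facets receives $b$ and $b'$. For each $a\in I$, another pair receives $a$ and $a$.

Each of the two bases labels $2^{n-1}$ vertices, so the cube has $\delta=0$. Its connected sum with $P$ therefore has the same $\delta$ as $P$, and has a vertex labelled $I\cup\{b'\}$.

Any two bases are joined by a sequence of single exchanges. So, without changing $\delta(P)$, we can arrange that $P$ shares a label with $P'$. Now apply Step 1. ∎

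*Proof of (b).* A nonzero class is a sum of classes of small covers by (a). By Lemma 5 and Proposition 1, it is the class of a single small cover. The zero class is represented by the small cover over a cube from Step 2. ∎

## 5. Counting: proofs of (c) and (d)

*Proof of (c).* For a basis $B$, let $A(B)=\{b\in B:\mu_B(b)=b\}$. We claim that each independent set $I\subset G$ satisfies
$$B\setminus A(B)\subset I\subset B \tag{$*$}$$
for exactly one basis $B$.

A basis of least height containing $I$ satisfies $(*)$. Suppose two distinct bases $B$ and $B'$ satisfy it. Let $b$ be the largest element of their symmetric difference, say $b\in B\setminus B'$. Then $b\notin I$, so $\mu_B(b)=b$. Some $b'\in B'$ lies outside $\operatorname{span}(B\setminus\{b\})$. This $b'$ belongs to $B'\setminus B$, so $b'<b$, contradicting $\mu_B(b)=b$. This proves the claim.

For fixed $B$, the sum of $(-1)^{n-|I|}$ over the sets $I$ in $(*)$ is $1$ if $A(B)=\emptyset$ and $0$ otherwise. So the number of passive bases is $\sum_I(-1)^{n-|I|}$, summed over all independent sets. There are $\frac1{k!}\prod_{i<k}(2^n-2^i)$ independent sets of size $k$. Now (c) follows from (a). ∎

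*Proof of (d).* By (c),
$$\dim\mathfrak M_3=28-21+7-1=13.$$

It remains to check that Lü's thirteen manifolds are independent. He specifies their classes by listing tangent weights [L, Tables I and II]. Taking dual bases gives the vertex labels of the coloured polytopes in the table below. We write sets as strings of digits.

- The symbol $abcd$ denotes a tetrahedron with these four colours. Its labels are the four triples among them. Its small cover is $\mathbb RP^3$.
- The symbol $(abc;uv)$ denotes a triangular prism with sides coloured $a,b,c$ and ends coloured $u,v$. Its labels consist of two of $a,b,c$ and one of $u,v$. In each case below $a+b+c=0$ in $G$. The small cover is then the mapping torus of $u+v$ acting on $\mathbb RP^2$ as a rotation, so it is $S^1\times\mathbb RP^2$.

| Action | Polytope | Distinguished label |
|---|---|---|
| $T_1$ | 1346 | 136 |
| $T_2$ | 1256 | 156 |
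| $T_4$ | 4567 | 567 |
| $T_5$ | 2367 | 367 |
| $T_6$ | 1357 | 357 |
| $\Phi_0$ | (246; 17) | 467 |
| $\Phi_1$ | (145; 27) | 457 |
| $\Phi_2$ | (123; 47) | 137 |
| $\Phi_3$ | (145; 23) | 135 |
| $\Phi_4$ | (356; 24) | 456 |
| $\Phi_6$ | (246; 13) | 126 |
| $T_0$ | 1247 | 124 |
| $T_3$ | 2345 | 234 |

Each distinguished label occurs exactly once in the polytope of its own row, and in no polytope of a later row. So the thirteen classes are independent and form a basis. ∎

## 6. Proof of Stong's theorem

In the next lemma, actions need not be effective, and dimensions and ranks may vary between components. The bundles are included so that the induction works.

**Lemma 6.** *Let $X$ be a closed $G$-manifold with $X^G=\emptyset$, and let $E_1,\dots,E_r$ be real $G$-vector bundles on $X$. Then $X$ bounds a compact $G$-manifold over which all the $E_j$ extend as $G$-vector bundles.*

*Proof.* Use downward induction on the order of the kernel $K$ of the action on $X$, for all $r$ at once. If $K=G$, then $X$ is empty.

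Otherwise choose $t\notin K$. Let $F=X^t$, with normal bundle $\nu$. Then $F^G=\emptyset$, and both $K$ and $t$ act trivially on $F$. By induction, $F=\partial N$ for a compact $G$-manifold $N$ over which $\nu$ and the $E_j|_F$ extend, say to $\tilde\nu$ and $\tilde E_j$.

Discard the closed components of $N$. Then $t$ is the identity on $N$, since it is the identity on a collar of $F$. It acts as $-1$ on $\tilde\nu$, since it does so over $F$ and its eigenvalues are locally constant.

Let $\Gamma=G\times\langle\tau\rangle$, where $\tau$ has order two. Extend all the $G$-actions above to $\Gamma$ by letting $\tau$ act as $t$. Let $L$ be the real line with $G$ acting trivially and $\tau$ acting as $-1$. On $X\times[-1,1]\subset X\times L$, the fixed set of $\tau$ is $F\times\{0\}$, with normal bundle $\nu\oplus L$. Remove an invariant open tube around it, and glue in the sphere bundle $S(\tilde\nu\oplus L)$ over $N$:
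$$Y=\bigl(X\times[-1,1]\setminus\operatorname{int}D(\nu\oplus L)\bigr)\ \cup_{S(\nu\oplus L)}\ S(\tilde\nu\oplus L).$$
This is a compact $\Gamma$-manifold with boundary $X\times\{\pm1\}$. The involution $\tau$ acts freely on $Y$: its fixed points were removed from the first piece, and it is fibrewise antipodal on the second.

Pull $E_j$ back to the first piece and $\tilde E_j$ back to the second. The tube deformation retracts equivariantly onto $F\times\{0\}$. So on $S(\nu\oplus L)$ both bundles are isomorphic to the pullback of $E_j|_F$, and they glue to a $\Gamma$-bundle on $Y$.

Now $Y/\tau$ is a compact $G$-manifold with boundary $X$, and the glued bundles descend to extensions of the $E_j$. ∎

*Proof of Proposition 1.* The map $\delta$ is additive under disjoint union. So it suffices to show that a 2-torus manifold $M$ bounds equivariantly if and only if $\delta(M)=0$.

Suppose $M=\partial W$. Each fixed point of $M$ is an endpoint of an arc component of $W^G$, and the normal representation is constant along that arc. These arcs pair off fixed points with equal labels, so $\delta(M)=0$.

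Conversely, suppose $\delta(M)=0$. Then the fixed points can be paired so that the two points of each pair have isomorphic tangent representations. For each pair, with tangent representation $V$, attach an equivariant handle $D(V)\times[0,1]$ to one end of $M\times[0,1]$ along invariant discs about the two points. On the boundary this replaces the two discs by $S(V)\times[0,1]$. So $M$ is equivariantly bordant to a $G$-manifold without fixed points, and that manifold bounds by Lemma 6. ∎
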